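\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diff}{\,\mathrm{d}}

\begin{document}

\title[Thresholds for testing mutual independence]{Testing for mutual independence in high dimensions: statistical and computational thresholds}
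\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which departures from mutual independence can be detected with $n$ observations of a continuous $d$-variate distribution when $d$ is large. The alternative is an arbitrary copula at Kolmogorov distance at least $\rho$ from independence. With unlimited computation, the detection threshold is of order $\sqrt{d/n}$, and the classical Kolmogorov-type rank test attains it. For efficient tests we find a sharp threshold that does not tend to zero. If $n=d^\gamma$ with $m/2<\gamma<(m+1)/2$ and $m\ge2$, it is the largest distance $\rho_m$ from independence that an $m$-wise independent copula can have. A rank test built on the Moebius components up to order $m$ detects every alternative beyond $\rho_m$ in $O(n^2d)$ operations. Below $\rho_m$, all statistics of low degree fail. So do all polynomial-time tests, if a standard conjecture on planted constraint satisfaction holds. We show that $\rho_2=1/e$ and that $\rho_m=\varphi^{-m}$ up to a factor of order $m$, where $\varphi$ is the golden ratio.
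\end{abstract}

\keywords{Computational threshold; empirical copula; higher order dependence; minimax testing; Moebius transform; moment problem}

\maketitle

\section{Introduction}

Let $\bm X_1,\dots,\bm X_n$ be independent copies of a $d$-variate random vector with continuous marginal distribution functions $F_1,\dots,F_d$ and copula $C$. The coordinates are mutually independent if and only if
\[
H:\ C=\Pi,\qquad\text{where }\ \Pi(\bm u)=u_1\cdots u_d .
\]
We consider tests of $H$ when $d$ tends to infinity and the dependence under the alternative may have any form.

Most tests for this regime aggregate pairwise measures of dependence, through maxima \citep{HCL17,DHS20}, sums \citep{LD18,YZS18} or both \citep{ZWF26}. \cite{BP24a} went beyond pairs. Let $H_m$ be the hypothesis that any $m$ of the coordinates are independent. Following \cite{Deh81a} and \cite{GR04}, they add up Cram\'er--von Mises statistics for the Moebius components of order at most $m$, and they prove a central limit theorem under the null hypothesis. Maxima of these statistics are treated in \cite{BP24b}. The first of these papers also mentions the obvious omnibus statistic, the Kolmogorov distance between the empirical copula and $\Pi$, but sets it aside as too noisy for large $d$. It proposes to stop at a fixed order $m$, chosen by the user.

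This leaves three questions. How many observations are needed to detect dependence of every order? How much dependence can escape a test that stops at order $m$? And can a test that is feasible to compute do better than stopping? We address them for the alternatives
\[
\Cc_d(\rho)=\{C:\ C\text{ is a $d$-variate copula with }\|C-\Pi\|\ge\rho\},\qquad \rho>0,
\]
where $\|\cdot\|$ is the supremum norm on $[0,1]^d$. These classes exhaust the complement of $H$. They impose no smoothness, sparsity or parametric form.

The answer to the first question is $n\asymp d/\rho^2$. The Kolmogorov-type test achieves this, so it is minimax rate optimal. If $n=o(d)$, no test has nontrivial power uniformly over $\Cc_d(\rho)$, however close $\rho$ is to one.

The answer to the second question is a constant $\rho_m$, the value of a moment problem for the Poisson distribution. It is the supremum of $\|C-\Pi\|$ over all copulas, of any dimension, that satisfy $H_m$. It decays like $\varphi^{-m}$, where $\varphi=(1+\sqrt5)/2$.

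The third question is the subject of our main theorem. Suppose that $\log n/\log d$ converges to a number strictly between $m/2$ and $(m+1)/2$, where $m\ge2$. We construct a rank test, computable in $O(n^2d)$ operations, that is uniformly consistent against $\Cc_d(\rho)$ for every $\rho>\rho_m$. For $\rho<\rho_m$ we prove that no statistic of low degree separates $H$ from $\Cc_d(\rho)$. We also show that a consistent polynomial-time test would solve planted constraint satisfaction problems below their conjectured threshold. Subject to that conjecture, stopping at a finite order is therefore optimal among efficient procedures, the right order is $\lfloor 2\log n/\log d\rfloor$, and efficient detection at distance $\rho$ needs about $d^{1.04\log(1/\rho)}$ observations instead of $d/\rho^2$.

Several ingredients come from theoretical computer science. \cite{EGLNV98} proved that $m$-wise independence determines the probabilities of rectangles up to an error $2^{-\Omega(m)}$. Related extremal problems were studied with orthogonal polynomials by \cite{BGP12} and \cite{PYY11}. We have not found the exact exponential rate in the literature. Tests that combine moment matching with sandwiching polynomials are developed in \cite{GKK23} and \cite{BDF26}. The latter paper treats testing of a known distribution against a general class of sets. It determines the sample complexity up to a quadratic gap, and on the discrete cube it gives testers for decision trees, hence for orthants, that run in time $d^{O(\log(1/\rho))}$. On the cube, \cite{OZ18} showed that $d^{m/2}$ observations suffice, up to logarithms, to tell the uniform distribution from those far from $m$-wise uniformity. Our test borrows their idea of guarding a quadratic statistic by a filter. A similar sequence of thresholds governs the refutation of random constraint satisfaction problems \citep{AOW15,KMOW17}. For the low-degree method we refer to \cite{Hop18} and \cite{KWB22}, and for the version used here to \cite{BBHLS21}.

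Section~\ref{sec:bb} defines the statistics and the constants $\rho_m$, and Section~\ref{sec:main} states the results. Section~\ref{sec:outline} reduces the main theorem to four propositions. All remaining proofs are in Section~\ref{sec:proofs}.

Limits are taken as $d\to\infty$, with $n=n(d)$. The letter $K$ denotes a finite constant that may change from line to line and never depends on $n$ or $d$. We write $[b]=\{1,\dots,b\}$, and $N_s$ denotes a Poisson variable with mean $s$.

\section{Building blocks for the tests}\label{sec:bb}

Our tests depend on the data only through coordinatewise ranks. We may therefore work with the vectors $\bm U_i=(F_1(X_{i1}),\dots,F_d(X_{id}))$, whose distribution function is $C$. Let $G_n$ be their empirical distribution function and let $G_{n1},\dots,G_{nd}$ be its margins. The Kolmogorov-type statistic \citep{BKR61,Deh81b} is
\[
D_n=\sup_{\bm u\in[0,1]^d}\Big|G_n(\bm u)-\prod_{j=1}^dG_{nj}(u_j)\Big| .
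\]
It is the largest difference between the empirical copula and $\Pi$ on the grid $\{0,1/n,\dots,1\}^d$.

Next, let $\mathcal P_m(s)$ be the set of probability measures on $\N_0$ whose first $m$ moments are those of $N_s$, and put
\begin{equation}\label{eq:rho}
\rho_m=\sup_{s>0}\ \sup_{\nu\in\mathcal P_m(s)}|\nu(\{0\})-e^{-s}| .
\end{equation}
The sequence $(\rho_m)$ is nonincreasing. We need the following form of linear programming duality.

\begin{lemma}\label{lem:dual}
For all $m\ge1$ and $s>0$ there are polynomials $f_-,f_+$ of degree at most $m$ such that
\[
f_-\le 1_{\{0\}}\le f_+\ \text{ on }\N_0,\qquad |\E f_\pm(N_s)-e^{-s}|\le\rho_m .
\]
Moreover, \eqref{eq:rho} is unchanged if $\nu$ is required to have finite support.
\end{lemma}

We now define the efficient test. Half of the sample is used to cut each axis into cells. The cells become finer towards the upper end, because a point $\bm u$ with $\Pi(\bm u)$ bounded away from zero has most of its coordinates within $O(1/d)$ of one. Put $n_0=\lfloor n/2\rfloor$, $n_1=n-n_0$, $L=\lceil\log^2n\rceil$ and
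\[
t_\ell=\frac{(d+1)^{\ell/L}-1}{d},\qquad k_\ell=\lfloor(n_0+1)t_\ell\rfloor\quad(0\le\ell\le L),\qquad
p_\ell=\frac{k_\ell-k_{\ell-1}}{n_0+1}\quad(\ell\in[L]).
\]
For $i>n_0$ define $\bm Y_i\in[L]^d$ by
\[
Y_{ij}=\ell\quad\Longleftrightarrow\quad k_{\ell-1}<1+\#\{i'\le n_0:X_{i'j}>X_{ij}\}\le k_\ell .
\]
Given the first $n_0$ observations, the $\bm Y_i$ are independent and identically distributed. Let $Q=(p_1,\dots,p_L)^{\otimes d}$. We assume that all $p_\ell$ are positive; by \eqref{eq:grid} below, this holds for large $d$ whenever we use the test. For $m\ge2$ consider the kernel
\begin{equation}\label{eq:h}
h(\bm y,\bm y')=\sum_{A\subset[d],\ 1\le|A|\le m}\ \prod_{j\in A}\kappa(y_j,y_j'),\qquad
\kappa(\ell,\ell')=\frac{1_{\{\ell=\ell'\}}}{p_\ell}-1 .
\end{equation}
The term indexed by $A$ is the chi-square counterpart \citep{Lan69} of the Cram\'er--von Mises kernel for the Moebius component $A$. With $i$ and $i'$ ranging over $\{n_0+1,\dots,n\}$, let
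\[
W_0=\max_i\sum_{j=1}^d\frac1{p_{Y_{ij}}},\qquad
W_a=\frac1{n_1(n_1-1)}\sum_{i\ne i'}h(\bm Y_i,\bm Y_{i'})^a\quad(a=1,2).
\]
Finally, put $\Lambda=d\log^3n$ and $\tau=\Lambda^{m/4}n^{-1/2}$, so that $\Lambda^m=n^2\tau^4$. The test $\psi_{n,m}$ rejects $H$ if
\begin{equation}\label{eq:test}
W_0>\Lambda\qquad\text{or}\qquad W_1>\tau\qquad\text{or}\qquad W_2>n^2\tau^3 .
\end{equation}
The signal is carried by $W_1$. The other two statistics catch the alternatives under which $W_1$ has a large variance.

For a law $P$ on $[L]^d$ write $\Delta(P)=\iint h\diff P\diff P$ and $v(P)=\iint h^2\diff P\diff P$. Let $G=\{\bm y\in[L]^d:\sum_j1/p_{y_j}\le\Lambda\}$.

\begin{lemma}\label{lem:mom}
Let $P$ be any law on $[L]^d$, and write $\Delta=\Delta(P)$ and $v=v(P)$. Then $\Delta\ge0$. If $f$ is a sum of functions that each depend on at most $m$ coordinates, then
\begin{equation}\label{eq:cs}
|\E_Pf-\E_Qf|^2\le\Delta\cdot\E_Qf^2 .
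\end{equation}
If the $\bm Y_i$ are independent with law $P$, then $\E W_1=\Delta$, $\E W_2=v$ and
\[
\Var W_1\le K\Big(\frac{\sqrt v\,\Delta}{n}+\frac{v}{n^2}\Big).
\]
If in addition $P(G)=1$, then
\[
\Var W_2\le K\Big(\frac{\Lambda^mv^{3/2}}{n}+\frac{\Lambda^{2m}v}{n^2}\Big).
\]
The constant $K$ does not depend on $P$.
\end{lemma}

Both lemmas are proved in Section~\ref{sec:lemmas}.

\section{Detection thresholds}\label{sec:main}

A sequence of tests $\psi$ is \emph{uniformly consistent at distance $\rho$} if
\[
\E_\Pi\psi\to0\qquad\text{and}\qquad\inf_{C\in\Cc_d(\rho)}\E_C\psi\to1 .
\]
We formalize limited computation in two ways. In both, the statistician may know the margins.

First, a statistic has \emph{degree at most $k$} if it is a sum of functions, square integrable under $H$, that each depend on at most $k$ of the observations $\bm U_1,\dots,\bm U_n$. These functions may involve all $d$ coordinates in any way. The class contains every U-statistic of order at most $k$. Since a rank is a sum of functions of two observations, it also contains the Moebius statistics of \cite{BP24a} of every order up to $k/2-1$.

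Second, we compare with planted constraint satisfaction. Fix integers $q\ge2$ and $T>m$, and a law $\Qc$ on $\Z_q^T$. A \emph{constraint} on $b$ variables is an element $(I_t,Z_t)_{t\le T}$ of $([b]\times\Z_q)^T$. It is \emph{planted} with assignment $\sigma\in\Z_q^b$ if the $I_t$ are independent and uniform, and $(Z_t-\sigma_{I_t})_{t\le T}$ is independent of them with law $\Qc$.

\medskip\noindent\textbf{Conjecture (P).} \emph{Let $m\ge2$ and $\eps>0$. Let $\Qc$ have full support and uniform $m$-variate margins, and let $n=n(b)\le b^{(m+1)/2-\eps}$. Then no randomized algorithm with running time polynomial in $b$ distinguishes, with error probabilities tending to zero, between $n$ independent uniform constraints and $n$ independent constraints planted with one uniformly random assignment.}

\medskip
This is the usual hardness assumption for noisy planted constraint satisfaction, and it is unproved. It is supported by the lower bounds of \cite{FPV18} for statistical algorithms when $q=2$, and by those of \cite{KMOW17} for the sum-of-squares hierarchy. We use it only in Theorem~\ref{thm:main}(c) and in Corollary~\ref{cor}.

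\begin{theorem}\label{thm:main}
Fix $m\ge2$.
\begin{enumerate}
\item[(a)] If $n/(d\log^3n)^{m/2}\to\infty$, then $\psi_{n,m}$ is uniformly consistent at every distance $\rho>\rho_m$.
\item[(b)] Let $0<\rho<\rho_m$, $\eps>0$ and $n\le d^{(m+1)/2-\eps}$. For all large $d$ there is a finite family $(C_\sigma)$ in $\Cc_d(\rho)$ such that every statistic $\Theta$ of degree at most $d^{\eps/m}$ satisfies
\[
\big|\operatorname{ave}_\sigma\E_{C_\sigma}\Theta-\E_\Pi\Theta\big|\le Kd^{-\eps/4}\sqrt{\Var_\Pi\Theta},
\]
where $K$ depends only on $m$ and $\rho$.
\item[(c)] Under the conditions of (b), and if Conjecture (P) holds, no test with running time polynomial in $d$ is uniformly consistent at distance $\rho$.
\end{enumerate}
\end{theorem}

When $\log n/\log d\to\gamma\in(m/2,(m+1)/2)$, all three parts apply and meet at $\rho_m$. The next result describes this constant.

\begin{theorem}\label{thm:rho}
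For every $m\ge1$,
\begin{equation}\label{eq:char}
\rho_m=\sup_{d\ge m}\ \sup\{\|C-\Pi\|:\ C\text{ is a $d$-variate copula satisfying }H_m\}.
\end{equation}
We have $\rho_1=1$ and $\rho_2=1/e$. With $\varphi=(1+\sqrt5)/2$ and an absolute constant $K$,
\begin{equation}\label{eq:gold}
\frac{\varphi^{-m}}{Km}\le\rho_m\le Km\,\varphi^{-m}.
\end{equation}
\end{theorem}

Without a bound on the running time, much smaller distances can be detected.

\begin{theorem}\label{thm:stat}
There are absolute constants $K,c>0$ with the following properties.
\begin{enumerate}
\item[(a)] For all $n$, $d$ and every copula $C$,
\[
\E_C\big|D_n-\|C-\Pi\|\big|\le K\sqrt{d/n}.
\]
Hence the test that rejects when $D_n$ exceeds its $(1-\alpha)$-quantile under $H$ has power at least $1-\beta$ on $\Cc_d(\rho)$ whenever $\rho\ge K(\alpha^{-1}+\beta^{-1})\sqrt{d/n}$.
\item[(b)] For all $n$, all $d\ge K$ and every test $\psi$, there is a copula $C$ satisfying $H_2$ with
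\[
\|C-\Pi\|\ge c\min(1,\sqrt{d/n})\qquad\text{and}\qquad\E_C\psi\le\E_\Pi\psi+Kd^{-1/4}.
\]
\item[(c)] If $n/d\to0$, then $\inf_{C\in\Cc_d(\rho)}\E_C\psi\le\E_\Pi\psi+o(1)$ for every $\rho<1$ and every sequence of tests.
\end{enumerate}
\end{theorem}

The three theorems combine as follows.

\begin{corollary}\label{cor}
Let $\rho\in(0,1)$ differ from all $\rho_m$, let $m(\rho)=\min\{m:\rho_m<\rho\}$ and let $\eps>0$. Uniform consistency at distance $\rho$ is possible as soon as $n/d\to\infty$. It is possible in polynomial time if $n\ge d^{m(\rho)/2+\eps}$. Under Conjecture (P), it is impossible in polynomial time if $n\le d^{m(\rho)/2-\eps}$. As $\rho\to0$,
\[
\frac{m(\rho)}2=\frac{\log(1/\rho)}{2\log\varphi}+O(\log\log(1/\rho)),\qquad \frac1{2\log\varphi}=1.039\ldots
\]
\end{corollary}

\begin{remark}[Computational cost]
The value of \eqref{eq:h} is the sum of the coefficients of $z,\dots,z^m$ in $\prod_j\{1+z\kappa(y_j,y_j')\}$. Multiplying in one factor at a time gives these coefficients in $O(md)$ operations. Thus $\psi_{n,m}$ costs $O(mn^2d)$ operations, although it involves about $d^m/m!$ subsets. In contrast, $D_n$ is a maximum over $(n+1)^d$ points, and the closely related star discrepancy is NP-hard to evaluate \citep{GSW09}.
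\end{remark}

\begin{remark}[Scope]
Theorem~\ref{thm:main}(b) is sharp within its own class of statistics. With known margins, the cells can be cut at the true quantiles, and $W_1$ then has degree two. Under the condition in (a), it has null mean zero and null variance tending to zero. By the proof of Proposition~\ref{prop:signal}, its mean is bounded away from zero on $\Cc_d(\rho)$ for each $\rho>\rho_m$. We do not treat the boundary cases $\rho=\rho_m$ and $2\gamma\in\N$, and we do not identify the best constants in Theorem~\ref{thm:stat}. The cutoffs in \eqref{eq:test} are chosen for the asymptotic argument and are not tuned for small samples.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:outline}

The proof has four steps, each summarized in a proposition that is proved in Section~\ref{sec:proofs}. In Steps 1--3 we assume the growth condition of part (a), which says that $\tau\to0$. Let $P$ denote the conditional law of $\bm Y_n$ given the first $n_0$ observations.

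\medskip\noindent\textbf{Step 1: The null hypothesis.} Estimating the cells has a negligible effect, because $n$ is much larger than $dL$.

\begin{proposition}\label{prop:null}
We have $\E_\Pi\psi_{n,m}\to0$.
\end{proposition}

\noindent\textbf{Step 2: Distances beyond $\rho_m$ are visible at order $m$.} The count of coordinates exceeding a point $\bm u$ can be randomized so that it is exactly Poisson under $Q$. Lemma~\ref{lem:dual} then applies, whatever the coordinates of $\bm u$ are.

\begin{proposition}\label{prop:signal}
Let $\rho>\rho_m$, and let $C\in\Cc_d(\rho)$ depend on $d$ in any way. With probability tending to one, $\Delta(P')\ge2\tau$ for all laws $P'$ within total variation distance $n^{-1/2}$ of $P$.
\end{proposition}

\noindent\textbf{Step 3: A visible signal leads to rejection.} No assumption on the dependence of order greater than $m$ is needed here.

\begin{proposition}\label{prop:power}
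Let $\tau\le1$, and let the $\bm Y_i$ be independent with a law $P'$ such that $P'(G)=1$ and $\Delta(P')\ge2\tau$. Then $\p(W_1\le\tau,\ W_2\le n^2\tau^3)\le K\sqrt\tau$, with $K$ independent of $P'$.
\end{proposition}

To prove part (a), take any sequence $C\in\Cc_d(\rho)$ and condition on the first $n_0$ observations. The event $W_0\le\Lambda$ has probability $P(G)^{n_1}$, which is at most $e^{-\sqrt n/2}$ if $P(G)<1-n^{-1/2}$. Otherwise $P'=P(\,\cdot\mid G)$ is within distance $n^{-1/2}$ of $P$. Given $W_0\le\Lambda$, the $\bm Y_i$ are independent with law $P'$. Propositions~\ref{prop:signal} and~\ref{prop:power} now give $\E_C\psi_{n,m}\to1$. Together with Proposition~\ref{prop:null}, this proves (a).

\medskip\noindent\textbf{Step 4: Distances below $\rho_m$ can be hidden.} An $m$-wise independent copula is not automatically hard to detect, since a test may examine symmetric functions of many coordinates. The following copulas confine all information to the positions of a few large coordinates.

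\begin{proposition}\label{prop:hide}
Let $m\ge1$ and $0<\rho<\rho_m$. There are integers $q\ge2$, $T>m$ and a law $\Qc$ on $\Z_q^T$, with full support and uniform $m$-variate margins, such that the following holds. For every $d\ge q^3$, with $b=\lfloor d/q^3\rfloor$, there is a map $\Gamma=(I_t,Z_t)_{t\le T}$ from $[0,1]^d$ to the constraints on $b$ variables with these properties.
\begin{enumerate}
\item[(i)] If $\bm U\sim\Pi$, then $\Gamma(\bm U)$ is uniform. The conditional law of $\bm U$ given $\Gamma(\bm U)$ can be sampled with $O(d)$ comparisons of independent uniform variables.
\item[(ii)] For each $\sigma\in\Z_q^b$, the function $c_\sigma=q^T\Qc\big((Z_t-\sigma_{I_t})_{t\le T}\big)$ is the density of a copula $C_\sigma\in\Cc_d(\rho)$ that satisfies $H_m$.
\item[(iii)] The quantity $\Xi(\sigma,\sigma')=\int(c_\sigma-1)(c_{\sigma'}-1)\diff\Pi$ satisfies $|\Xi|\le K|r|^{m+1}$ for a function $r=r(\sigma,\sigma')\in[-1,1]$. If $\sigma,\sigma'$ are independent and uniform, then $\p(|r|>x)\le2e^{-bx^2/2}$ for all $x>0$.
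\end{enumerate}
\end{proposition}

For part (b), the averaged likelihood ratio of the sample with respect to $\Pi^{\otimes n}$ is
\[
\operatorname{ave}_\sigma\prod_{i=1}^nc_\sigma(\bm U_i)=\sum_{J\subset[n]}\operatorname{ave}_\sigma\prod_{i\in J}\{c_\sigma(\bm U_i)-1\}.
\]
Under $H$ the summands are orthogonal, and the one indexed by $J$ has squared norm $\E\,\Xi^{|J|}$. It is also orthogonal to every function that does not involve all observations in $J$. For $\Theta$ of degree at most $d^{\eps/m}$, the Cauchy--Schwarz inequality gives
\[
\big|\operatorname{ave}_\sigma\E_{C_\sigma}\Theta-\E_\Pi\Theta\big|^2\le\Var_\Pi\Theta\sum_{1\le j\le d^{\eps/m}}\binom nj\E\,\Xi^j .
\]
The tail bound in (iii) implies $\E|r|^k\le2(k/b)^{k/2}$ for $k\ge2$. Using $\binom nj\le(en/j)^j$ and $b\ge d/(2q^3)$, we bound the $j$th term of the sum by
\[
\big(Kn\,j^{(m-1)/2}d^{-(m+1)/2}\big)^j\le(Kd^{-\eps/2})^j .
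\]
Summing over $j$ proves (b).

For part (c), suppose we are given $n$ constraints on $b$ variables. Put $d=q^3b$, and replace each constraint $\omega$ by an independent draw from $\Pi(\,\cdot\mid\Gamma=\omega)$. By (i) this takes polynomial time; binary digits of the uniform variables are generated only when they are read. Uniform constraints become a sample from $\Pi$. Constraints planted with $\sigma$ become a sample from $C_\sigma$, because $c_\sigma$ is the likelihood ratio of a planted constraint evaluated at $\Gamma$. Since $n\le b^{(m+1)/2-\eps/2}$ for large $b$, a polynomial-time test that is uniformly consistent at distance $\rho$ would contradict Conjecture (P). \qed

\section{Remaining proofs}\label{sec:proofs}

We write $S(\bm u)=\sum_j(1-u_j)$, so that $\Pi(\bm u)\le e^{-S(\bm u)}$. Every copula satisfies $|C(\bm u)-C(\bm u')|\le\sum_j|u_j-u_j'|$. In particular, $C(\bm u)\in[1-S(\bm u),1]$.

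\subsection{Proofs of Lemmas~\ref{lem:dual} and~\ref{lem:mom}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Let $\bm a(k)=(k,k^2,\dots,k^m)$ and $\bm\mu=\E\bm a(N_s)$. Let $\mathcal M$ be the convex hull of $\{\bm a(k):k\in\N_0\}$. If $\bm\mu$ were not an interior point of $\mathcal M$, there would be $\bm w\ne0$ with $\bm w\cdot(\bm a(k)-\bm\mu)\ge0$ for all $k\in\N_0$. This nonzero polynomial has Poisson mean zero, so it would vanish on $\N_0$, which is impossible.

For $\bm\mu'\in\mathcal M$, let $\Psi_\pm(\bm\mu')$ be the supremum of $\pm\nu(\{0\})$ over finitely supported laws $\nu$ with moment vector $\bm\mu'$. These functions are bounded and concave, so they have supergradients $\bm w_\pm$ at the interior point $\bm\mu$. Taking point masses gives
\[
\pm1_{\{0\}}(k)\le\Psi_\pm(\bm a(k))\le\Psi_\pm(\bm\mu)+\bm w_\pm\cdot(\bm a(k)-\bm\mu)=:\pm f_\pm(k).
\]
Thus $\E f_+(N_s)$ and $\E f_-(N_s)$ are the supremum and the infimum of $\nu(\{0\})$ over finitely supported $\nu\in\mathcal P_m(s)$. For any $\nu\in\mathcal P_m(s)$, integrating $f_-\le1_{\{0\}}\le f_+$ shows that $\nu(\{0\})$ lies between them. Both assertions follow.
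\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
Let $e_0=1,e_1,\dots,e_{L-1}$ be an orthonormal basis for the weights $(p_\ell)$. Then $\kappa(\ell,\ell')=\sum_{a\ge1}e_a(\ell)e_a(\ell')$. Let $\Phi(\bm y)$ be the vector of all products $\prod_{j\in A}e_{a_j}(y_j)$ with $1\le|A|\le m$ and $a_j\ge1$. Then $h(\bm y,\bm y')=\Phi(\bm y)^\top\Phi(\bm y')$, and so $\Delta=|\bm\mu|^2$ for $\bm\mu=\E_P\Phi$. The entries of $\Phi$ and the constant one are orthonormal under $Q$, and they span the functions $f$ in question. Hence \eqref{eq:cs} is the Cauchy--Schwarz inequality.

The matrix $\Sigma=\E_P\Phi\Phi^\top$ has Frobenius norm $\sqrt v$, so its operator norm is at most $\sqrt v$. A U-statistic with symmetric kernel $w$ based on $n_1\ge n/2$ observations has variance at most $K(\zeta_1/n+\zeta_2/n^2)$, where $\zeta_1=\E\{\E[w(\bm Y,\bm Y')\mid\bm Y]^2\}$ and $\zeta_2=\E w(\bm Y,\bm Y')^2$. For $w=h$ we have $\zeta_1=\bm\mu^\top\Sigma\bm\mu\le\sqrt v\Delta$ and $\zeta_2=v$.

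On $G$ we have $|\Phi|^2\le\sum_{k=1}^m\Lambda^k/k!\le2\Lambda^m$. If $P(G)=1$, it follows that $|h|\le2\Lambda^m$ and $\E[h^2\mid\bm Y]=\Phi(\bm Y)^\top\Sigma\,\Phi(\bm Y)\le2\Lambda^m\sqrt v$ almost surely. For $w=h^2$ this gives $\zeta_1\le2\Lambda^mv^{3/2}$ and $\zeta_2\le4\Lambda^{2m}v$.
\end{proof}

\subsection{Proofs for Steps 1--3}

Since $m\ge2$, we have $dL/n\le K\Lambda/n\le K\tau^2\to0$. Put $\delta=(d+1)^{1/L}-1$. Then $\delta\to0$, $\delta\ge\log(d+1)/L$, and for large $d$
\begin{equation}\label{eq:grid}
t_\ell-t_{\ell-1}=\delta\Big(t_{\ell-1}+\frac1d\Big),\qquad
p_*:=\min_\ell p_\ell\ge\frac\delta d-\frac1{n_0}\ge\frac{\log d}{2dL}.
\end{equation}
Let $P_j$ be the $j$th margin of $P$. For any set $B$ of cells, $P_j(B)$ is a sum of $(n_0+1)p_B$ spacings of a uniform sample of size $n_0$, where $p_B=\sum_{\ell\in B}p_\ell$. Whatever the copula is, we therefore have
\begin{equation}\label{eq:beta}
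\E P_j(B)=p_B,\qquad\Var P_j(B)=\frac{p_B(1-p_B)}{n_0+2}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:null}]
Under $H$ the columns of the data matrix are independent. By \eqref{eq:beta}, each $\bm Y_i$ has unconditional law $Q$. Since $e^x\le1+2x$ on $[0,1]$, we have $\E\exp(p_*/p_{Y_{ij}})\le e^{2p_*L}$. For large $d$, \eqref{eq:grid} gives
\[
\p(W_0>\Lambda)\le n\exp\{-p_*(\Lambda-2dL)\}\le n^{1-(\log d)/4}\to0 .
\]
For $i\ne i'$, the variables $\kappa_j=\kappa(Y_{ij},Y_{i'j})$, $j\in[d]$, are independent. By \eqref{eq:beta} and $p_\ell\ge1/(n_0+1)$,
\[
a:=\E\kappa_j=\frac{L-1}{n_0+2},\qquad
\E\kappa_j^2\le1+\sum_\ell\frac{\E P_j(\{\ell\})^2}{p_\ell^2}\le3L .
\]
Hence $\E\Delta(P)\le e^{da}-1\le K\tau^2$. Splitting a pair of sets $A,A'$ into $A\cap A'$, $A\setminus A'$ and $A'\setminus A$, we also get
\[
\E v(P)\le\sum_{|A|,|A'|\le m}(3L)^{|A\cap A'|}a^{|A\triangle A'|}\le(1+a)^{2d}\sum_{k=0}^m(3dL)^k\le K\Lambda^m=Kn^2\tau^4 .
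\]
Apply Lemma~\ref{lem:mom} conditionally on the first $n_0$ observations. It yields $\E W_2\le Kn^2\tau^4$ and
\[
\E|W_1|\le K\,\E\big\{\Delta(P)+\sqrt{v(P)}/n\big\}\le K\tau^2 .
\]
By Markov's inequality, the last two events in \eqref{eq:test} have probability at most $K\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:signal}]
Fix $0<\eta<(\rho-\rho_m)/2$. We first find a point $\bm u$ with
\begin{equation}\label{eq:u}
\Pi(\bm u)\ge\eta,\qquad|C(\bm u)-\Pi(\bm u)|\ge\rho-\eta .
\end{equation}
Start from a maximizer of $|C-\Pi|$. If $\Pi<\eta$ at this point, then $C\ge\rho$ there. In that case move towards $(1,\dots,1)$ until $\Pi=\eta$; this does not decrease $C$. From \eqref{eq:u} we get
\[
\rho-\eta\le S(\bm u)\le-\log\Pi(\bm u)\le\log(1/\eta).
\]
It suffices to prove the claim along subsequences on which $-\log\Pi(\bm u)$ converges to some $s\in(0,\infty)$.

Let $\ell(j)$ be the largest $\ell$ with $t_\ell\le1-u_j$, and put $w_j=1-k_{\ell(j)}/(n_0+1)\ge u_j$. By \eqref{eq:grid},
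\[
\sum_j(w_j-u_j)\le\delta\{S(\bm u)+1\}+d/n_0\to0 .
\]
Consider the event $B=\{\bm y:y_j>\ell(j)\text{ for all }j\}$. Then $Q(B)=\Pi(\bm w)=:e^{-s_d}$, and $s_d\to s$. Moreover $P(B)=C(\hat{\bm w})$, where $\hat w_j=P_j(\{\ell:\ell>\ell(j)\})$. By \eqref{eq:beta},
\[
\E\sum_j|\hat w_j-w_j|\le\sum_j\sqrt{(1-w_j)/n_0}\le\sqrt{dS(\bm u)/n_0}\to0 .
\]
Hence, uniformly over the laws $P'$ in the statement,
\begin{equation}\label{eq:far}
|P'(B)-Q(B)|\ge\rho-\eta-o_\p(1).
\end{equation}

Let $V_j$ be independent, with the law of $N_{-\log w_j}$ conditioned to be positive; if $w_j=1$, put $V_j=1$. Define $M(\bm y)=\sum_jV_j1_{\{y_j\le\ell(j)\}}$. Then $M(\bm y)=0$ exactly when $\bm y\in B$. If $\bm y\sim Q$ is independent of the $V_j$, then $M(\bm y)$ is Poisson with mean $s_d$.

Take $f_\pm$ from Lemma~\ref{lem:dual} for the limit $s$, and put $\tilde f_\pm(\bm y)=\E f_\pm(M(\bm y))$, the expectation being over the $V_j$. These functions are polynomials of degree at most $m$ in the indicators $1_{\{y_j\le\ell(j)\}}$, and $\tilde f_-\le1_B\le\tilde f_+$. Furthermore,
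\[
\E_Q\tilde f_\pm=\E f_\pm(N_{s_d})\to\E f_\pm(N_s),\qquad\E_Q\tilde f_\pm^2\le\E f_\pm(N_{s_d})^2\le K .
\]
Applying \eqref{eq:cs} to $\tilde f_+$ and $\tilde f_-$ gives, for every law $P'$,
\[
|P'(B)-Q(B)|\le\rho_m+o(1)+K\sqrt{\Delta(P')}.
\]
Comparing with \eqref{eq:far}, we obtain $K\sqrt{\Delta(P')}\ge\eta-o_\p(1)$. This proves the claim because $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:power}]
Write $\Delta=\Delta(P')$ and $v=v(P')$. We use Lemma~\ref{lem:mom}, Chebyshev's inequality and $\Lambda^m=n^2\tau^4$. If $v\ge2n^2\tau^3$, then
\[
\p(W_2\le n^2\tau^3)\le\p(W_2\le v/2)\le K\Big(\frac{\Lambda^m}{n\sqrt v}+\frac{\Lambda^{2m}}{n^2v}\Big)\le K(\tau^{5/2}+\tau^5).
\]
If $v<2n^2\tau^3$, then
\[
\p(W_1\le\tau)\le\p(W_1\le\Delta/2)\le K\Big(\frac{\sqrt v}{n\Delta}+\frac v{n^2\Delta^2}\Big)\le K(\tau^{1/2}+\tau).\qedhere
\]
\end{proof}

\subsection{Proof for Step 4}

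\begin{proof}[Proof of Proposition~\ref{prop:hide}]
\emph{The law $\Qc$.} By Lemma~\ref{lem:dual}, there are $s>0$ and a finitely supported law in $\mathcal P_m(s)$ whose mass at zero differs from $e^{-s}$ by more than $\rho$. Mix it with the Poisson law, giving the latter a small weight $\eta>0$. We obtain $\nu\in\mathcal P_m(s)$ with
\begin{equation}\label{eq:nu}
|\nu(\{0\})-e^{-s}|>\rho .
\end{equation}
The ratio $g_\infty(k)=\nu(\{k\})/\p(N_s=k)$ is at least $\eta$, and it equals $\eta$ outside a finite set.

Let $T=\lceil sq\rceil$ and let $B_q$ be binomial with parameters $T$ and $1/q$. As $q\to\infty$, the point probabilities and the moments of $B_q$ converge to those of $N_s$. Therefore $\E[(g_\infty(B_q)-1)B_q^j]\to0$ for $0\le j\le m$. The matrix $(k^j\,\p(B_q=k))_{0\le j,k\le m}$ converges to an invertible one, by Vandermonde's formula. We can thus change $g_\infty$ at the points $0,\dots,m$, by amounts that tend to zero, to obtain a function $g$ with
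\begin{equation}\label{eq:orth}
\E[(g(B_q)-1)B_q^j]=0\qquad(0\le j\le m).
\end{equation}
For large $q$ we have $\eta/2\le g\le K_0$, where $K_0$ does not depend on $q$.

Write $B_q=\xi_1+\dots+\xi_T$ with independent Bernoulli variables $\xi_t$. Given $B_q$, the conditional mean of a product of $j$ distinct $\xi_t$ is a polynomial of degree $j$ in $B_q$. So \eqref{eq:orth} gives
\begin{equation}\label{eq:cond}
\E[g(B_q)\mid\xi_t,\ t\in A]=1\qquad\text{for all }A\subset[T]\text{ with }|A|\le m .
\end{equation}
Hence $\Qc(\bm z)=q^{-T}g(\#\{t:z_t=0\})$ is a law on $\Z_q^T$ with full support and uniform $m$-variate margins. We take $q$ so large that $m<T\le q^2$, and will increase it once more below.

\emph{The map $\Gamma$.} Divide $q^3b$ of the coordinates into $q^2$ groups of size $qb$. Label the coordinates within each group by $[b]\times\Z_q$. Order the groups by their maxima, and let $(I_t,Z_t)$ be the label of the largest coordinate in the group with the $t$th largest maximum, for $t\le T$.

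Under $\Pi$, the labels of the $q^2$ group maxima are independent, uniform, and independent of the values of these maxima. So $\Gamma(\bm U)$ is uniform. To sample given $\Gamma$, draw a vector from $\Pi$, and in each of the $T$ leading groups swap the largest entry with the entry at the prescribed label. This proves (i).

\emph{The copulas.} Call a coordinate \emph{marked} if its label is $(i,\sigma_i)$ for some $i$. Put $\xi_t=1_{\{Z_t=\sigma_{I_t}\}}$, so that $c_\sigma=g(\xi_1+\dots+\xi_T)$. Any $m$ coordinates meet at most $m$ groups. Under $\Pi$, condition on the values of all group maxima, on all entries of these groups, and on the coordinates outside the groups. This fixes at most $m$ of the $\xi_t$ and leaves the law of the others unchanged. By \eqref{eq:cond}, the conditional mean of $c_\sigma$ is one. Hence $C_\sigma$ is a copula and satisfies $H_m$.

Let $w=\exp\{-s/(q^2b)\}$. Put $u_j=w$ for the $q^2b$ marked coordinates and $u_j=1$ for all others, so that $\Pi(\bm u)=e^{-s}$. Under $\Pi$, the number $T^*$ of groups whose maximum exceeds $w$ is binomial with parameters $q^2$ and $\lambda=1-e^{-s/q}$. Let $E$ be the event that none of these $T^*$ maxima is at a marked coordinate. Then
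\[
\{\bm U\le\bm u\}\subset E,\qquad\p(E)=(1-\lambda/q)^{q^2}\to e^{-s}\quad(q\to\infty).
\]
The events $E$ and $\{\xi_1+\dots+\xi_T=0\}$ can differ only if one of the $|T^*-T|$ groups ranked between $T$ and $T^*$ has its maximum at a marked coordinate. This has probability at most
\[
\frac{\E|T^*-T|}q\le\frac{\sqrt{sq}+1+s^2/2}q .
\]
Neither estimate depends on $b$ or $\sigma$. Since $c_\sigma\le K_0$, it follows that, uniformly in $b$ and $\sigma$,
\[
C_\sigma(\bm u)=g(0)\,\p(B_q=0)+o(1)=\nu(\{0\})+o(1)\qquad(q\to\infty).
\]
By \eqref{eq:nu}, we can fix $q$ such that $C_\sigma\in\Cc_d(\rho)$. This proves (ii).

\emph{The correlations.} Let $\bar\xi_t^\sigma$ be $\xi_t$ standardized under $\Pi$. By \eqref{eq:cond},
\[
c_\sigma-1=\sum_{A\subset[T],\ |A|>m}\hat g_A\prod_{t\in A}\bar\xi_t^\sigma ,
\]
with coefficients that do not depend on $\sigma$ and satisfy $\sum_A\hat g_A^2=\Var g(B_q)\le K_0^2$. The pairs $(\bar\xi_t^\sigma,\bar\xi_t^{\sigma'})$ are independent over $t$, and their correlation is
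\[
r=\frac1b\sum_{i=1}^b\frac{q\,1_{\{\sigma_i=\sigma_i'\}}-1}{q-1}.
\]
Thus $\Xi=\sum_A\hat g_A^2r^{|A|}$ and $|\Xi|\le K_0^2|r|^{m+1}$. For independent uniform $\sigma$ and $\sigma'$, the summands of $r$ are independent, centred and bounded by one. Hoeffding's inequality gives (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rho}}

\emph{The identity \eqref{eq:char}.} Proposition~\ref{prop:hide}(ii) shows that the right-hand side is at least $\rho_m$. Conversely, let $\bm U\sim C$ satisfy $H_m$ and let $\bm u\in(0,1)^d$. Take $V_j$ independent of each other and of $\bm U$, with the law of $N_{-\log u_j}$ conditioned to be positive. The variables $V_j1_{\{U_j>u_j\}}$ are Poisson and $m$-wise independent. Their sum therefore has a law in $\mathcal P_m(s)$ with $e^{-s}=\Pi(\bm u)$, and it vanishes with probability $C(\bm u)$. Hence $|C(\bm u)-\Pi(\bm u)|\le\rho_m$.

\emph{The first two values.} Laws on $\{0,k\}$ with mean $s$ give $\rho_1=1$, on letting $k\to\infty$ and then $s\to\infty$.

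For $\nu\in\mathcal P_2(s)$, the inequalities of Markov and Cauchy--Schwarz give $(1-s)_+\le\nu(\{0\})\le1/(1+s)$. We have $e^{-s}-(1-s)_+\le1/e$. The difference $1/(1+s)-e^{-s}$ is at most $1-2/e$ on $(0,1]$, at most $1/2-e^{-2}$ on $[1,2]$, and at most $1/3$ on $[2,\infty)$. All three numbers are below $1/e$, so $\rho_2\le1/e$. For $s\in(1,2)$, the law on $\{1,k\}$ with mean $s$ has variance $(s-1)(k-s)$. This is less than $s$ for $k=2$ and unbounded in $k$. A mixture of two such laws belongs to $\mathcal P_2(s)$ and has no mass at zero. Letting $s\downarrow1$ gives $\rho_2=1/e$.

\emph{The lower bound in \eqref{eq:gold}.} For integer $l$, the Bessel function has the representation
\[
J_l(2s)=\frac1{2\pi}\int_{-\pi}^\pi e^{s(z-1/z)}z^{-l}\diff\theta,\qquad z=e^{\mathrm i\theta},
\]
so $|J_l|\le1$ and $|J_{-l}|=|J_l|$. Write $(x)_j=x(x-1)\cdots(x-j+1)$. Since $\E[(N_s)_jz^{-N_s}]=(s/z)^je^{s(1/z-1)}$, we have
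\[
\E\big[(N_s)_j\,J_{N_s-m-1}(2s)\big]=\frac{s^je^{-s}}{2\pi}\int_{-\pi}^\pi e^{sz}z^{m+1-j}\diff\theta=0\qquad(0\le j\le m).
\]
The weights $\p(N_s=k)\{1+J_{k-m-1}(2s)\}$ therefore define a law in $\mathcal P_m(s)$. It follows that $e^{-s}|J_{m+1}(2s)|\le\rho_m$ for every $s>0$. The Laplace transform of $J_{m+1}$ \citep[\S13.2]{Wat44} now gives
\[
\frac{\varphi^{-m-1}}{\sqrt5}=\int_0^\infty e^{-s}J_{m+1}(2s)\diff s\le(m+1)\rho_m+e^{-m-1},
\]
where we split the integral at $s=m+1$. Since $(\varphi/e)^{m+1}\le(\varphi/e)^2<1/\sqrt5$, the lower bound follows.

\emph{The upper bound in \eqref{eq:gold}.} We may assume that $m$ is large. Fix $s>0$. The Charlier polynomials
\[
R_k(x)=\sum_{i=0}^k\binom ki\frac{(-1)^i(x)_i}{s^i}
\]
satisfy $\E R_k(N_s)^2=k!/s^k$ \citep[\S2.81]{Sze75}. Let $a\ge1$ and $i\ge0$ be integers, and put $k=a+2i$. All terms of $R_k(-a)$ are positive, so
\[
R_k(-a)\ge\binom ki\frac{(a+i-1)!}{(a-1)!\,s^i}.
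\]
Consider the polynomial
\[
f(x)=\frac{R_k(x-a)^2}{R_k(-a)^2}\prod_{l=1}^{a-1}\Big(1-\frac xl\Big),
\]
whose degree is $3a+4i-1$. It equals one at zero and vanishes at $1,\dots,a-1$. At an integer $x\ge a$, the product has sign $(-1)^{a-1}$ and absolute value $\binom{x-1}{a-1}\le\binom xa$. On $\N_0$ we therefore have $f\ge1_{\{0\}}$ if $a$ is odd, and $f\le1_{\{0\}}$ if $a$ is even. The identity $\E[\binom{N_s}aw(N_s-a)]=(s^a/a!)\,\E w(N_s)$, valid for every $w\ge0$, gives
\begin{equation}\label{eq:tri}
|\E f(N_s)-e^{-s}|\le\frac{s^a}{a!}\cdot\frac{k!}{s^k}\cdot R_k(-a)^{-2}\le\Big(\frac{a+i}a\Big)^2\,\frac{a!\,i!\,i!}{k!}.
\end{equation}
The powers of $s$ cancel because $k=a+2i$, so this bound is uniform in $s$.

We have $\varphi^{-3}+2\varphi^{-2}=1$ and $3\varphi^{-3}+4\varphi^{-2}=\sqrt5$. Choose $i=\lfloor\varphi^{-2}m/\sqrt5\rfloor$, and let $a$ be either $\lfloor\varphi^{-3}m/\sqrt5\rfloor$ or that number minus one. Then $m-10\le3a+4i\le m$, and $(a+i)/a$ is bounded. The number
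\[
\frac{k!}{a!\,i!\,i!}\,\varphi^{-3a-4i}
\]
is a trinomial probability, with cell probabilities $\varphi^{-3},\varphi^{-2},\varphi^{-2}$, at a point within bounded distance of the mean. By Stirling's formula it is at least $1/(Km)$. So \eqref{eq:tri} is at most $Km\varphi^{-m}$ for both choices of $a$, one of which is odd and the other even. Integrating the two resulting polynomials against $\nu\in\mathcal P_m(s)$ gives $|\nu(\{0\})-e^{-s}|\le Km\varphi^{-m}$. \qed

\subsection{Proof of Theorem~\ref{thm:stat}}

(a) We may assume that $d\le n$. Lower orthants have Vapnik--Chervonenkis dimension $d$, so $\E\|G_n-C\|\le K\sqrt{d/n}$ by \citet[Theorem~8.3.23]{Ver18}. It remains to compare $\prod_jG_{nj}(u_j)$ with $\Pi(\bm u)$.

Put $\beta_j(t)=G_{nj}(1-t)-(1-t)$. The process $\beta_j(t)/(1-t)$, $0\le t<1$, is a martingale. Doob's inequality and the fourth central moment of the binomial law give
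\[
\E\sup_{t\le x}\beta_j(t)^4\le K(x/n)^2\qquad(1/n\le x\le1/2).
\]
By symmetry about $t=1/2$, the same bound holds for $x>1/2$, with $t$ restricted to $[0,1]$. Let $M_j=\sup_{t\in[0,1]}|\beta_j(t)|(1+dt)^{-3/4}$. Splitting the range according to $2^k\le1+dt<2^{k+1}$, we get
\[
\E M_j^4\le K\sum_{k\ge0}2^{-3k}\Big(\frac{2^{k+1}}{nd}\Big)^2\le\frac K{(nd)^2}.
\]
Hence $M=(d^3\sum_jM_j^4)^{1/4}$ satisfies $\E M\le K\sqrt{d/n}$, whatever the copula is. By H\"older's inequality, for all $\bm u$ and with $S=S(\bm u)$,
\[
\sum_j|G_{nj}(u_j)-u_j|\le M(1+S)^{3/4}\le M(1+S).
\]
Suppose that $M\le1/2$. Every $\bm w$ on the segment from $\bm u$ to $(G_{nj}(u_j))_j$ then has $S(\bm w)\ge(S-1)/2$. So each partial derivative of $\Pi$ at $\bm w$ is at most $e^{1-S(\bm w)}\le e^{(3-S)/2}$. The mean value theorem gives
\[
\Big|\prod_jG_{nj}(u_j)-\Pi(\bm u)\Big|\le M(1+S)e^{(3-S)/2}\le KM .
\]
For $M>1/2$ the left-hand side is at most $1\le2M$. This proves the first assertion. The second follows from Markov's inequality, applied under $\Pi$ and under $C$.

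(b), (c) Take the copulas $C_\sigma$ of Proposition~\ref{prop:hide} and $\theta\in(0,1]$. The copulas $(1-\theta)\Pi+\theta C_\sigma$ satisfy $H_m$ and belong to $\Cc_d(\theta\rho)$. Let $\chi^2$ be the chi-square divergence from $\Pi^{\otimes n}$ of the uniform mixture of their $n$-fold products. Writing $K_1$ for the constant in (iii), we have
\[
\chi^2=\E(1+\theta^2\Xi)^n-1\le\E\big[K_1n\theta^2|r|^{m+1}\exp(K_1n\theta^2r^2)\big].
\]
If $K_1n\theta^2\le b/4$, the tail bound for $r$ gives $\chi^2\le Kn\theta^2b^{-(m+1)/2}$. For any test $\psi$, the average power against these copulas is at most $\E_\Pi\psi+\sqrt{\chi^2}$.

For (b), choose $m=2$, $\rho=1/3<\rho_2$ and $\theta^2=\min\{1,b/(4K_1n)\}$. Then $\chi^2\le Kb^{-1/2}$, and $b\ge d/(2q^3)$ with an absolute constant $q$. For (c), choose $m=1$, any $\rho<1=\rho_1$ and $\theta=1$. Then $\chi^2\le Kn/b\to0$. \qed

\end{document}
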